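# Treedepth is NP-Complete on Cubic Planar Graphs, with a Tight Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn recently proved that treedepth is NP-hard on planar graphs of maximum degree 3 under Turing reductions, and left a Karp reduction open. We prove that the problem is NP-complete under Karp reductions, even on cubic planar graphs. Our reduction starts from SAT and has only quadratic size. We complement it with an algorithm that computes the treedepth of any $n$-vertex planar graph in time $2^{O(\sqrt n)}$. The exponent $1/2$ is optimal unless 3-SAT with $m$ clauses can be solved in time $2^{O(m^{1-\varepsilon})}$ for some $\varepsilon>0$.

### AI Disclosure

This paper was written by an AI system.

## 1 Introduction

The *treedepth* of a graph is the number of rounds needed to destroy it if each round deletes one vertex from every component. Computing it is NP-hard [16], also on bipartite graphs [2] and chordal graphs [4], and a linear-size reduction from 3-SAT is known for general graphs [3]. On trees the problem takes linear time [18].

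Hardness for planar graphs and for bounded degree is recent. Dirks, Schirrmacher, Siebertz and Vigny [5] treated the weighted problem on graphs of bounded degree. Kühn [11] then proved the unweighted problem NP-hard on planar graphs of maximum degree 3. That reduction asks an oracle for the treedepth of a large wall, so it is a Turing reduction. It also gives no tight bound on the running time. We remove both limitations.

**Theorem 1.** *Treedepth is NP-complete on cubic planar graphs. More precisely, given a CNF formula with $s$ variables and clauses in total, one can compute in polynomial time a cubic planar graph $G$ on $O(s^2)$ vertices and an integer $B=O(s)$ such that the formula is satisfiable if and only if $\operatorname{td}(G)\le B$.*

The best upper bound for planar graphs that we are aware of is $2^{O(\sqrt n\log n)}$. It follows by evaluating the definition on all connected sets with $O(\sqrt n)$ neighbors. We remove the logarithm.

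**Theorem 2.** *The treedepth of an $n$-vertex planar graph can be computed in time $2^{O(\sqrt n)}$.*

Recent preprints refute the Exponential Time Hypothesis [1, 15]. We therefore use the weaker *Satisfiability Hypothesis* [20, 13]: for no $\varepsilon>0$ can 3-SAT with $m$ clauses be solved in time $2^{O(m^{1-\varepsilon})}$. By Theorem 1, time $2^{O(n^{1/2-\varepsilon})}$ for treedepth on cubic planar graphs would give time $2^{O(m^{1-2\varepsilon})}$ for 3-SAT. Under the hypothesis, the exponent $1/2$ in Theorem 2 is thus optimal.

The construction also answers Question 2 of [11]. The size below is optimal up to a constant factor.

**Corollary 3.** *Given $k\ge1$, one can construct in time polynomial in $k$ a planar graph of maximum degree at most 3 with $O(k^2)$ vertices and treedepth exactly $k$.*

We take from Kühn [11] the simulation of edge deletions by walls, strands and anchors. In our reduction all of these have constant size. This is possible because we determine exactly the optimal way to dissect one particular weighted grid. The inequality behind this is related to the $\ell_1$ double-bubble problem [7, 8]. Our encoding of formulas by orientations is in the style of constraint logic [10]. The algorithm uses partial elimination trees, as in [17], and non-crossing partitions, as in [6].

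Section 2 fixes notation, and Section 3 gives the reduction. Section 4 proves Theorem 1 and Corollary 3, and Section 5 proves Theorem 2. Section 6 lists open questions.

## 2 Definitions and Simple Observations

Graphs are simple. Multigraphs may have parallel edges but no loops.

**Treedepth.** The empty graph has treedepth 0. The treedepth of a disconnected graph is the maximum over its components, and a connected graph has $\operatorname{td}(G)=1+\min_v\operatorname{td}(G-v)$. Equivalently, $\operatorname{td}(G)$ is the least height, counted in vertices, of a rooted forest on $V(G)$ in which the ends of every edge of $G$ are comparable. Treedepth is minor-monotone [14].

**Walls.** The wall $W_d$ consists of $d$ *rows*, the paths $(i,1),\dots,(i,2d)$, and the edges $(i,2j)(i+1,2j-1)$ for $i<d$ and $j\le d$. The vertices with second coordinate $2j-1$ or $2j$ form *column* $j$. The $d$ columns are disjoint paths, and each meets every row. The *terminals* $(i,2d)$ have degree at most 2 and lie in order on the outer face.

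**Edge ranking.** A *decision tree* of a connected multigraph $M$ has root $M$. At each node with an edge, one edge is chosen, and the children are the components left after deleting it. The leaves are the vertices of $M$. Let $E_v$ be the set of edges chosen on the path to the leaf $v$. It contains every edge incident with $v$. The *edge ranking number* $\operatorname{er}(M)$ is the minimum of $\max_v|E_v|$ over all decision trees. For every edge $e$, some component of $M-e$ has edge ranking number at least $\operatorname{er}(M)-1$.

**Split trees.** Let $R$ be a $2^r\times2^r$ array of *cells*, each of width 3 and height 2. We also view $R$ as a grid graph on the cells. The cost $c(e)\in\{2,3\}$ of an edge is the length of the side shared by its two cells.

A *split tree* of a nonempty set of cells partitions it recursively into two nonempty parts until only single cells remain. The parts need not be connected. A split into $D_1,D_2$ costs $c(D_1,D_2)$, the total cost of the edges between them. The *cost of a cell* is the total cost of the splits of the sets containing it.

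A *block* is a rectangle with $2^i$ columns and either $2^i$ or $2^{i+1}$ rows. Its sides have ratio $3:2$ or $4:3$, respectively. The *halving tree* of $R$ cuts each block through the middle, parallel to its short side, as in nested dissection [9]. Going from $2^{i+1}\times2^{i+1}$ cells to $2^i\times2^i$ cells costs $4\cdot2^i+3\cdot2^i$. Hence every cell has cost
$$K:=7(2^r-1)$$
in the halving tree.

**Planar separators.** By recursive use of the separator theorem [12], planar graphs on $n$ vertices have treedepth $O(\sqrt n)$. We also need the following.

**Observation 4.** *Let $\Gamma$ be a 2-connected plane multigraph with $N$ faces, all triangles. Its set of faces can be split in two recursively, down to single faces, so that every proper subset $\Delta$ that occurs consists of the faces on one side of a cycle $Z(\Delta)$ of length $O(\sqrt N)$.*

*Proof.* The dual is 2-connected, cubic and planar. By [12] it has a *carving* of width $O(\sqrt N)$, that is, a recursive bipartition of its vertices in which $O(\sqrt N)$ edges leave each part. Seymour and Thomas [19, Section 5] proved that every 2-connected graph has a carving of minimum width in which both sides of every cut are connected. Such cuts are dual to cycles. ∎

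## 3 Construction

Consider a formula with variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, where no clause contains a variable twice. Choose $r$ minimal with $2^r\ge\max\{2n+2,3m+2\}$, and number the rows and columns of $R$ from 0. We proceed in three steps.

**The orientation problem.** We give each edge of $R$ a weight $\omega(e)\in\{0,\dots,3\}$ and each cell a capacity $\kappa(v)\in\{0,\dots,4\}$. In an orientation of $R$, the *load* of $v$ is the total weight of the edges directed to $v$. The orientation is *feasible* if no load exceeds its capacity.

- The *cycle of $x_i$* runs along rows $2i-1$ and $2i$ between columns $0$ and $3m+1$, and is closed by a vertical edge at each end. Its edges have weight 3, except for the following *light* edges of weight 2. If $x_i\in C_j$, the edge of row $2i$ immediately left of column $3j$ is light. If $\neg x_i\in C_j$, the edge of row $2i$ immediately right of column $3j$ is light.
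- The *path of $C_j$* runs along column $3j$ from row $0$ to row $2n+1$. Its edges have weight 1. Its ends have capacity 0, and its inner vertices have capacity 4.
- All other edges have weight 0, and all other cells have capacity 3.

**The multigraph $M$.** Replace each edge $e=uv$ of $R$ by $5c(e)-\omega(e)$ parallel *direct* edges. If $\omega(e)>0$, also add a vertex $z_e$ and join it to each of $u$ and $v$ by a *bundle* of $\omega(e)$ parallel edges. Finally, attach $4-\kappa(v)$ pendant edges to each cell $v$. The multigraph $M$ is connected and planar, with maximum degree at most 54.

To separate $u$ from $v$, one must delete the direct edges and one bundle. The other bundle stays with one of the two cells, and this choice will orient $e$.

**The graph $G$.** A *cap* is a $K_4$ with one subdivided edge. We attach a cap to a vertex by joining that vertex to the subdivision vertex.

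Let $Y_L$ be a path $y_1,\dots,y_L$ with a cap at every vertex and a second cap at $y_1$. The numbers $\operatorname{td}(Y_L)$ are nondecreasing and unbounded. So we can fix an absolute constant $L$ with
$$\operatorname{td}(Y_{L+1})>\operatorname{td}(Y_L)\ge22\cdot54^2 .$$
Call $Y:=Y_L$ the *anchor*.

Replace each vertex $v$ of $M$ by a wall $W_v\cong W_{\deg_M(v)}$, and assign its rows to the edges at $v$ in their planar order. For each edge $e$ of $M$, add a *strand vertex* $s_e$. Join it to the terminals of the two rows of $e$ and to the vertex $y_L$ of a private anchor. Then attach caps to the wall vertices until all have degree 3. A wall together with its caps has at most $22\cdot54^2\le\operatorname{td}(Y)$ vertices.

The resulting graph $G$ is cubic and planar. It has $O(4^r)=O((n+m)^2)$ vertices and is computable in polynomial time. We set $B:=5K+4+\operatorname{td}(Y)$.

## 4 Hardness Proof

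There is one lemma for each step of the construction.

**Lemma 5.** *The formula is satisfiable if and only if $R$ has a feasible orientation.*

**Lemma 6.** *For any weights in $\{0,\dots,3\}$ and capacities in $\{0,\dots,4\}$, we have $\operatorname{er}(M)\ge5K$. Moreover, $\operatorname{er}(M)\le5K+4$ if and only if $R$ has a feasible orientation.*

**Lemma 7.** *Apply the third step to any connected planar multigraph $M$ with at least one edge and maximum degree at most 54. Then $\operatorname{td}(G)=\operatorname{er}(M)+\operatorname{td}(Y)$.*

*Proof of Theorem 1.* A rooted forest certifies small treedepth, so the problem is in NP. By the three lemmas, the formula is satisfiable if and only if $\operatorname{td}(G)\le B$. ∎

We first prove the two outer lemmas.

*Proof of Lemma 5.* No two light edges share a vertex, so two consecutive edges of a variable cycle weigh at least 5. In a feasible orientation every variable cycle is therefore a directed cycle. Let $x_i$ be true if its cycle traverses row $2i$ from left to right. A light edge then points to its clause path exactly when its literal is true.

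A clause path has $2n+1$ edges, and its ends receive none of them. So one of its $2n$ inner vertices receives two. The cycle edge received by this vertex must be light, and the clause is satisfied.

Conversely, orient the cycles according to a satisfying assignment. Direct each clause path towards one vertex that receives a light edge. This orientation is feasible. ∎

*Proof of Lemma 7.* For the upper bound, follow an optimal decision tree of $M$, deleting $s_e$ in place of $e$. After $\operatorname{er}(M)$ rounds only anchors and walls with their caps remain. These have treedepth at most $\operatorname{td}(Y)$.

For the lower bound, let $B_e$ consist of $s_e$, its anchor, and the two rows of $e$ with their caps. These sets are connected and pairwise disjoint. The first vertex of every row carries a cap. So $G[B_e]$ has $Y_{L+1}$ as a minor, and $\operatorname{td}(G[B_e])\ge\operatorname{td}(Y)+1$.

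Let $N$ be a connected subgraph of $M$ with at least one edge. Let $X\subseteq V(G)$ avoid $B_e$ for all $e\in E(N)$, and suppose that
$$|X\cap V(W_v)|+\deg_N(v)\le\deg_M(v)\qquad\text{for all }v\in V(N).$$
Each of these walls has a column that avoids $X$. Hence all $B_e$ with $e\in E(N)$ lie in one component $C$ of $G-X$. We prove $\operatorname{td}(C)\ge\operatorname{er}(N)+\operatorname{td}(Y)$ by induction on $|E(N)|$. The lemma is the case $N=M$, $X=\emptyset$.

The case of one edge was shown above. Otherwise choose $x$ with $\operatorname{td}(C-x)=\operatorname{td}(C)-1$, and choose $e\in E(N)$ as follows. If possible, take $e$ with $x\in B_e$. Failing that, if $x$ lies in $W_v$ for some $v\in V(N)$, take $e$ incident with $v$. In the remaining case take any $e$.

Let $N'$ be a component of $N-e$ with the largest edge ranking number. It has an edge, and $(N',X\cup\{x\})$ satisfies the hypothesis. Thus
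$$\operatorname{td}(C)-1\ge\operatorname{er}(N')+\operatorname{td}(Y)\ge\operatorname{er}(N)-1+\operatorname{td}(Y).\qquad∎$$

Lemma 6 rests on the following theorem, which we prove afterwards.

**Theorem 8.** *Every split tree of $R$ has a cell of cost at least $K$. The halving tree is the only split tree in which no cell has cost greater than $K$.*

*Proof of Lemma 6.* Given a feasible orientation, follow the halving tree. Whenever it cuts an edge $e$, delete the direct edges of $e$ and the bundle at the tail of $e$. These are $5c(e)$ edges. After $5K$ deletions on its branch, a cell $v$ lies in a component with $\operatorname{load}(v)+4-\kappa(v)\le4$ edges. Hence $\operatorname{er}(M)\le5K+4$.

Now take any decision tree of $M$. Restricting its nodes to the cells gives a split tree of $R$. Consider the node at which the ends of a grid edge $e$ are separated. The edges chosen at or above this node include all direct edges of $e$ and, if $\omega(e)>0$, a whole bundle. Fix such a bundle and make its cell the tail of $e$. Edges of weight 0 are oriented arbitrarily.

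These $5c(e)$ edges belong to $E_v$ for every cell $v$ of the set being split. In addition, $E_v$ contains the pendant edges at $v$, and the bundle at $v$ of each edge directed to $v$. Therefore
$$|E_v|\ge5\operatorname{cost}(v)+\operatorname{load}(v)+4-\kappa(v).$$
Theorem 8 now gives $\operatorname{er}(M)\ge5K$. If $|E_v|\le5K+4$ for all $v$, then all costs are at most $K$, because they are integers. By Theorem 8 they all equal $K$, and so $\operatorname{load}(v)\le\kappa(v)$ for every $v$. ∎

We prove Theorem 8 with a potential. For a nonempty set $D$ of cells, let $A$ be its area. Let $w$ be the total width of the columns meeting $D$ plus the total height of the rows meeting $D$. Then $4A\le w^2$. Put
$$\gamma(A,w):=6w-5\sqrt{w^2-2A},\qquad
g(D):=\begin{cases}\max\{\sqrt{24A},\ \gamma(A,w)\}&\text{if }w^2\le5A,\\ \sqrt{24A}&\text{otherwise.}\end{cases}$$
The two terms correspond to the two kinds of block. For side lengths $3,2$ we have $g=\sqrt{24A}=12>\gamma$. For side lengths $4,3$ we have $g=\gamma=17>\sqrt{24A}$.

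**Lemma 9.** *Partition $D$ into nonempty sets $D_1,D_2$ with parameters $A_i,w_i$, and suppose that*
$$g(D_1)+w_2\le g(D)\quad\text{and}\quad g(D_2)+w_1\le g(D).\tag{1}$$
*Then both inequalities are equalities. If $D$ is a block, then moreover $A_1=A_2$, and every line of cells of $D$ parallel to its short side lies within one part.*

*Proof.* Rescale the plane so that $g(D)=1$. By (1), $w_i<1$ and
$$24A_1\le(1-w_2)^2,\qquad24A_2\le(1-w_1)^2.\tag{2}$$
Together with $4A_i\le w_i^2$, this gives
$$24A\le1-w_i(2-7w_i)\qquad(i=1,2).\tag{3}$$
Let $u$ be the total width of the columns meeting both parts, and $v$ the total height of the rows meeting both parts. Put $\ell:=u+v=w_1+w_2-w$. Define $a\ge b>0$ by $a+b=w$ and $ab=A$. If $D$ is a rectangle, these are its side lengths.

*Case 1: $24A=1$.* By (3), $w_i\ge2/7$. By (2),
$$w_i(2-w_i)\le24A_i\le25/49 .$$
Hence $w_i<1/3$, and the left inequality gives $w_i^2\le5A_i$. Put $t:=1-w_1-w_2$. Then (1) implies $\gamma(A_i,w_i)\le t+w_i$. Since $5w_i>t$, this is equivalent to
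$$50A_i\le10tw_i-t^2.\tag{4}$$
Summing over $i$ gives
$$\tfrac{25}{12}\le10t-12t^2=\tfrac{25}{12}-12\left(t-\tfrac5{12}\right)^2 .$$
So $t=5/12$, and equality holds in (4) and in (1).

*Case 2: $24A<1$.* Now $\gamma(A,w)=1$ and $4A\le w^2\le5A$, which gives $0.405<w<1/2$. Solving for $A$ gives $50A=(1-w)(11w-1)$, an increasing function on this range. Evaluating it at $0.405$ and $0.415$ shows that
$$24A>0.986,\qquad0.405<w<0.415 .$$
By (3), $w_i(2-7w_i)<0.014$. So each $w_i$ is less than $0.008$ or greater than $0.278$.

Suppose that $w_2<0.008$. Then $A_1>0.04$ and $w_1>0.397$. All $(A',w')\in[A_1,A]\times[w_1,w]$ thus satisfy $w'^2\le5A'$ and $w'^2-2A'>1/16$. On this box $\gamma$ decreases in $w'$, and its derivative in $A'$ is less than 20. Hence
$$g(D_1)\ge1-20A_2\ge1-5w_2^2>1-w_2,$$
contrary to (1). By symmetry, both $w_i$ exceed $0.278$.

Next, $w_1+w_2<0.597$. Otherwise (2) and convexity would give $24A\le0.722^2+0.681^2<0.986$. Put $s_i:=w_i-\ell=w-w_{3-i}$. Our bounds yield
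$$0.141<\ell<0.192,\qquad0.086<s_i<0.137,\qquad s_1+s_2-\ell=w-2\ell>0.021 .$$
In particular,
$$0<\ell-s_i<6(s_1+s_2-\ell).\tag{5}$$
Name the parts so that $A_1=(1+\delta)A/2$ and $A_2=(1-\delta)A/2$ with $\delta\ge0$. By (2), $1+\delta<2\cdot0.722^2/0.986$, so $\delta<1/13$.

Let $\alpha_i$ be the total width of the columns meeting only $D_i$, and $\beta_i$ the total height of the rows meeting only $D_i$. Then $\alpha_i+\beta_i=s_i$. The part $D_i$ lies in a product set of area $P_i=(u+\alpha_i)(v+\beta_i)$, and the two product sets overlap in area $uv$. Expanding verifies the identity
$$u\alpha_i+v\beta_i-\frac{\ell}{s_i}\alpha_i\beta_i-\frac{s_i}{\ell}uv=\frac{(u\alpha_i-v\beta_i)^2}{\ell s_i}.$$
As $s_i<\ell$, it follows that
$$P_i=\ell s_i+uv-(u\alpha_i+v\beta_i-\alpha_i\beta_i)\le\ell s_i+(1-s_i/\ell)\,uv .$$
We have $A\le P_1+P_2-uv$ and $A_2\le P_2$. Using (5), we obtain
$$A\le\ell(s_1+s_2),\qquad6A+A_2\le\ell(6s_1+7s_2).\tag{6}$$

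For $|x|\le1/2$ we have $\sqrt{1+x}\ge1+x/2-x^2/4$. Since $\delta<1/13$, this gives $7\sqrt{1+\delta}+6\sqrt{1-\delta}\ge13+\delta/4$. Add the inequalities (1) with weights 7 and 6, and apply (6):
$$\begin{aligned}
13&\ge7\sqrt{24A_1}+6\sqrt{24A_2}+13\ell+6s_1+7s_2\\
&\ge13\Big(\sqrt{12A}+\ell+\frac A{2\ell}\Big)+\delta\Big(\frac{\sqrt{12A}}4-\frac A{2\ell}\Big).
\end{aligned}\tag{7}$$
The coefficient of $\delta$ is positive because $A<1/24<3\ell^2$.

The first part of (6) reads $ab\le\ell(a+b-\ell)$, so $\ell\ge b$. Also $9A>2w^2$, so $a<2b$. Consequently $\ell+A/(2\ell)\ge b+a/2$, with equality only for $\ell=b$. Finally, with $e:=(3a-4b)^2$,
$$\frac{3a+4b}2-\sqrt{12ab}=\frac{e}{6a+8b+4\sqrt{12ab}}\le\frac e{9a+8b}\le\frac{e}{5\sqrt{a^2+b^2}+4a+3b}=5\sqrt{a^2+b^2}-4a-3b .$$
This rearranges to $\sqrt{12A}+b+a/2\ge\gamma(A,w)=1$. So the last line of (7) is at least 13. Equality therefore holds throughout, including in (1), and we get $\delta=0$ and $\ell=b$.

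*Blocks.* A block of ratio $4:3$ falls under Case 2. A block of ratio $3:2$ falls under Case 1, with $a=1/4$, $b=1/6$ and $\ell=7/12-5/12$. In both cases $\ell=b$ and $A_1,A_2>A/4$.

By symmetry let $b$ be the height, and suppose that $v<b$. Since also $u<a$, some row and some column each lie within one part. Every such row meets every such column, so all of them lie in the same part. The other part then has area at most $uv\le b^2/4<A/4$, a contradiction.

Thus $v=b$ and $u=0$, so each column lies within one part. In Case 2 we already know that $A_1=A_2$. In Case 1 we now have $w_i=b+A_i/b$. Equality in (4) gives $50(A_1-A_2)=25(A_1-A_2)$, so again $A_1=A_2$. ∎

*Proof of Theorem 8.* Let $p(D)$ be half the perimeter of the union of the cells of $D$. Then $p(D)\ge w(D)$, with equality only if $D$ meets each row and column in an interval. For a split of $D$ we have $c(D_1,D_2)=p(D_1)+p(D_2)-p(D)$. The potential
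$$\Psi(D):=g(D)-p(D)-7$$
therefore satisfies
$$c(D_1,D_2)+\Psi(D_i)-\Psi(D)=g(D_i)+p(D_{3-i})-g(D).\tag{8}$$
By Lemma 9, this is nonnegative for at least one $i$. A single cell has potential 0. By induction, every split tree of $D$ has a cell of cost at least $\Psi(D)$. Since $\Psi(R)=12\cdot2^r-5\cdot2^r-7=K$, the first claim follows.

Now let $D$ be a block with more than one cell, and take a split tree of $D$ with all costs at most $\Psi(D)$. For its first split, (8) is nonpositive for both $i$, so (1) holds. By Lemma 9, (8) is zero and $p(D_i)=w_i$ for both $i$. Moreover, the parts have equal area and are unions of lines parallel to the short side. As $p(D_i)=w_i$, these lines are consecutive. So the parts are the two halves of $D$. They are blocks, and their subtrees have all costs at most $\Psi(D_i)$. Induction completes the proof. ∎

*Proof of Corollary 3.* For $k\le\operatorname{td}(Y)$, take a path on $2^{k-1}$ vertices. Otherwise choose $r$ minimal with $5K\ge k-\operatorname{td}(Y)$, and build $M$ with $\omega\equiv0$ and $\kappa\equiv4$.

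Follow one branch of the decision tree given by halving. It reaches a single vertex in $5K$ steps. Each step leaves one component or two isomorphic ones, so it lowers the edge ranking number by at most 1. Since $\operatorname{er}(M)\ge5K$, we have $\operatorname{er}(M)=5K$ and each step lowers it by exactly 1. Stop at the value $k-\operatorname{td}(Y)$ and apply Lemma 7. ∎

## 5 Algorithm

From now on $G$ is a connected planar graph on $n\ge2$ vertices, and we decide whether $\operatorname{td}(G)\le k$ for a given $k\le n$. The plan is to assemble a solution from partial solutions whose interfaces can be described with $O(\sqrt n)$ bits. Fix an embedding in which, around every vertex, the edges of each biconnected component are consecutive.

**An auxiliary digraph.** The digraph $\vec G$ has a vertex for every vertex and every edge of $G$, and the following tree for each $x\in V(G)$. Level 0 consists of the edges at $x$ in their planar order. Group level $i$ into consecutive pairs, the last group possibly a singleton. Level $i+1$ has one new vertex for each group, with arcs from the members of that group. Once a level has a single vertex, stop and add an arc from it to $x$.

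The digraph $\vec G$ is plane and connected, with maximum degree at most 3. Over all trees, level $i$ has $O(n/2^i)$ vertices.

**Frames and records.** In a rooted tree, write $p\preceq q$ if $p$ is a descendant of $q$ or $p=q$. A *frame* is a rooted tree with nonnegative integer labels $\lambda$ that equal $k$ at the root and strictly decrease downwards. The root has *capacity* 0, and any other node $q$ has capacity $\lambda(\operatorname{parent}(q))-\lambda(q)$. A *subframe* is a subtree containing the root, with the same labels.

A *record* for $U\subseteq V(\vec G)$ consists of a frame $Q$, a nonnegative *count* at each node, and a node $q_a\in Q$ for each arc $a$ with exactly one end in $U$. It is *valid* if there are a frame $P$ with subframe $Q$ and a map $\varphi:U\to P$ such that:

1. each node of $P$ receives at most its capacity of vertices from $U\cap V(G)$, and each node of $Q$ receives at most its count of them;
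2. each arc $a=(u,v)$ satisfies $\varphi(u)\preceq\varphi(v)$ if both ends are in $U$, satisfies $\varphi(u)\preceq q_a$ if only $u$ is, and satisfies $q_a\preceq\varphi(v)$ if only $v$ is.

A *join* consists of two input records, for disjoint sets $U_1,U_2$, and an output record for $U=U_1\cup U_2$, whose frames are subframes of one frame. Extend the input counts by zero, and write $q^1_a,q^2_a,q_a$ for the nodes given by the three records. We require the following.

- At each node, the two input counts sum to at most the capacity, and to at most the output count where that is defined.
- If $a$ goes from $U_i$ to $U_{3-i}$, then $q_a^i\preceq q_a^{3-i}$.
- If $a$ leaves $U$ from $U_i$, then $q_a^i\preceq q_a$. If $a$ enters $U$ in $U_i$, then $q_a\preceq q_a^i$.

**Lemma 10.** *If both inputs of a join are valid, so is its output. If $V(\vec G)$ has a valid record, then $\operatorname{td}(G)\le k$.*

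*Proof.* Let $(P_i,\varphi_i)$ witness the input with frame $Q_i$. Attach a private copy of $P_i-Q_i$ to the common frame, at the same nodes as in $P_i$. No capacity changes, and by the join conditions $\varphi_1\cup\varphi_2$ witnesses the output.

For the second claim, each edge $e=xy$ of $G$ has $\varphi(e)\preceq\varphi(x)$ and $\varphi(e)\preceq\varphi(y)$. So $\varphi(x)$ and $\varphi(y)$ are comparable. Replace each node of $P$ by a path on the vertices of $G$ it receives, skipping nodes that receive none. The capacities along a branch sum to at most $k$, so this forest has height at most $k$. ∎

**Lemma 11.** *There is a polynomial-time decoder, with access to $G$ and $k$, for which the following holds. If $\operatorname{td}(G)\le k$, then a record for $V(\vec G)$ can be derived from valid records for sets of size at most 3, using only joins that are decoded from strings of $O(\sqrt n)$ bits.*

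*Proof of Theorem 2.* Decode all strings of this length and keep those that give joins. Compare records up to isomorphism of labeled rooted trees.

For $|U|\le3$, validity can be tested in polynomial time. Indeed, an unused node outside $Q$ can be removed and its children attached to its parent, so three extra nodes suffice. Mark the valid records with $|U|\le3$. Then repeatedly mark the output of any join whose inputs are marked, and accept if a record for $V(\vec G)$ is marked. This takes time $2^{O(\sqrt n)}$ and is correct by Lemmas 10 and 11. ∎

To prove Lemma 11, assume that $\operatorname{td}(G)\le k$. We build a frame and a map into it that varies slowly over the plane.

**Segments.** Let $F$ be the rooted tree on $V(G)$ obtained by choosing an optimal vertex at every step of the recursive definition. The set $T_v$ consisting of $v$ and its descendants is connected in $G$, and its neighbors are ancestors of $v$. The value $h(v):=\operatorname{td}(G[T_v])$ strictly decreases downwards.

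By planarity, $|T_v|=\Omega(h(v)^2)$. So a set of pairwise incomparable vertices with $h\ge t$ has size $O(n/t^2)$. Summing over the values of $h$ shows that only $O(n/t)$ vertices have $h>t$.

*Band* $j\ge1$ consists of the vertices with $2^{j-1}\le h<2^j$. Keep the edge of $F$ from $v$ to a child only if it is the unique child of $v$ in the band of $v$. The kept edges partition $V(G)$ into paths, called *segments*. The forest induced by band $j$ has $O(n/4^j)$ leaves, and each of its segments ends at a leaf or a branching vertex. So band $j$ has $O(n/4^j)$ segments.

For a segment $\sigma$ with top vertex $v$, put $T_\sigma:=T_v$ and $\lambda(\sigma):=\min_{x\in\sigma}h(x)-1$. Contract the segments in $F$ and add a root with label $k$. Call the result $P$.

If $\tau$ is a child of $\sigma$, then $\tau$ hangs from the bottom of $\sigma$ or lies in a lower band. In both cases $h\le\lambda(\sigma)$ on $\tau$. Likewise $h\le k$ on the top segment. So $P$ is a frame in which each segment has capacity at least its size.

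Define $\varphi:V(\vec G)\to P$ as follows. A vertex of $G$ goes to its segment. An edge of $G$ goes to the segment of its lower end in $F$. Every other vertex goes to the lowest common ancestor of the images of its in-neighbors. Then $\varphi(u)\preceq\varphi(v)$ for every arc $(u,v)$.

Let $P^*$ be obtained from $P$ by subdividing the edge above each band-$j$ segment into $j$ edges. A branch contains at most $\min\{2^j,O(n/4^j)\}=O(n^{1/3})$ segments of band $j$. Hence $P^*$ has height $O(n^{1/3}\log^2n)=O(\sqrt n)$.

**Filling the faces.** In each face of $\vec G$, insert a cycle as long as the facial walk, and join corresponding positions by *spokes*. This cycle is ring 0. While the latest ring has length at least 5, insert a further ring inside it, with one vertex and one spoke for each of its odd positions.

The resulting plane graph $H$ depends only on the embedded graph $G$. It has bounded degree and $O(n)$ vertices, and the $i$-th rings have $O(n/2^i)$ edges in total. Every face is bounded by a cycle of length at most 5, so $H$ is 2-connected. Extend $\varphi$ to $H$ by making it constant along spokes.

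**Lemma 12.** $\displaystyle\sum_{uv\in E(H)}\operatorname{dist}_{P^*}(\varphi(u),\varphi(v))=O(n)$.

*Proof.* An edge of $H$ *crosses* $\sigma$ if exactly one of its ends is mapped into the subtree of $\sigma$. Fix a band $j$ and put $t:=2^j$. We show that there are $O(j^2n/\sqrt t)$ crossings of segments in this band. Each contributes $j$ to the sum, and $\sum_jj^32^{-j/2}$ converges, so this suffices.

*Neighbors.* We first show that, summed over the segments of band $j$,
$$\sum_\sigma|N_G(T_\sigma)|=O(n/\sqrt t).\tag{9}$$
The neighbors of $T_\sigma$ have distinct values of $h$. Those with $h\le t^{3/2}$ thus contribute $O(t^{3/2}\cdot n/t^2)$ in total. The others lie in the set $X$ of vertices with $h>t^{3/2}$, which has size $O(n/t^{3/2})$.

Divide the segments into at most $t$ groups by the value of $h$ at their top. Within a group, the sets $T_\sigma$ are connected, pairwise disjoint and disjoint from $X$. Their incidences with $X$ form a simple planar bipartite graph, which has at most twice as many edges as vertices. All groups together contribute $O(n/t^2+t|X|)$, and (9) follows.

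*Intervals.* Fix $\sigma$ and put $N:=N_G(T_\sigma)$. Around each $x\in N$, the edges to $T_\sigma$ form maximal cyclic intervals. We claim that there are at most $3|N|$ intervals in total.

Contract $T_\sigma$ to a vertex $z$, and keep only $z$, $N$ and one edge per interval. This gives a connected plane bipartite multigraph $J$, and we may assume that it has at least two edges. Suppose that a face of $J$ is bounded by two parallel edges $zx$. It contains a gap between two intervals at $x$, and hence an edge $xy$ of $G$ with $y\notin T_\sigma$. No vertex inside the face is adjacent to $z$, so $x$ separates $y$ from $T_\sigma$. Thus $xy$ is outside the biconnected component that contains all edges from $x$ to $T_\sigma$.

By the choice of embedding, only one gap at $x$ contains such edges. So $J$ has at most $|N|$ faces of length 2, and all its other faces have length at least 4. Euler's formula gives $|E(J)|\le3|N|$.

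*Crossings.* An arc into $x\in V(G)$ crosses $\sigma$ only if $x\in N$. An arc into a level-$i$ vertex crosses $\sigma$ only if the edges of $G$ below that vertex include one that meets $T_\sigma$ and one that does not. These edges then span the end of an interval. So $O(|N|)$ arcs per level cross $\sigma$.

On the other hand, any edge crosses at most $t$ segments of band $j$. By (9), the number of crossings by arcs of $\vec G$ is
$$O(n/\sqrt t)+\sum_iO\big(\min\{n/\sqrt t,\ tn/2^i\}\big)=O(jn/\sqrt t).$$
The rings of index 0 have twice as many crossings. Passing to the next ring takes a cyclic subsequence, which cannot increase the number of edges crossing $\sigma$. Spokes cross nothing. So all rings contribute $\sum_iO(\min\{jn/\sqrt t,\ tn/2^i\})=O(j^2n/\sqrt t)$ crossings. ∎

*Proof of Lemma 11.* Subdivide each edge $uv$ of $H$ whose ends have images at distance at least 2, and let $\varphi$ map it onto the path from $\varphi(u)$ to $\varphi(v)$ in $P^*$. The *depth* of a vertex is the depth of its image. While a face has length at least 4, take a deepest vertex on it and join its two neighbors on that face. Each of the two is mapped to the image of the deepest vertex or to its parent.

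We obtain a 2-connected triangulated plane multigraph $\Gamma$ in which adjacent vertices have equal or adjacent images. By Lemma 12, it has $O(n)$ vertices and faces.

The preimage of the subtree of a segment $\sigma$ is connected in $\vec G$. Indeed, it contains the trees of all $x\in T_\sigma$, whose union is connected. Each of its other vertices is reached, within the preimage, by a directed path from an edge of $G$ that meets $T_\sigma$. Connectivity passes to $H$ along the spokes. Along the subdivided edges it passes to $\Gamma$, for the subtree of any node of $P^*$. We conclude:

> $(\ast)$ Two vertices of depth at least $d$ have images with the same depth-$d$ ancestor if and only if $\Gamma$ joins them by a path on vertices of depth at least $d$.

*The records.* Apply Observation 4 to $\Gamma$, and assign each vertex of $\vec G$ to an incident face. For each set $\Delta$ of faces that occurs, let $U(\Delta)$ be the set of vertices assigned to its faces. Its record is defined as follows.

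- The frame consists of the nodes of $P$ at or above some node of $\varphi(Z(\Delta))$. For the set of all faces, it is just the root.
- The count of $\sigma$ is $|\sigma\cap U(\Delta)|$, and the count of the root is 0.
- For an arc $a$ with exactly one end in $U(\Delta)$, walk from that end along the subdivided arc. Stop at the first vertex $z$ incident with a face outside $\Delta$. This vertex is also incident with a face in $\Delta$, so it lies on $Z(\Delta)$. Let $q_a$ be the lowest node of $P$ at or above $\varphi(z)$.

Since $\varphi$ ascends along subdivided arcs, $(P,\varphi)$ shows that these records are valid. A single face has $|U(\Delta)|\le3$.

If $\Delta$ is split into $\Delta_1,\Delta_2$, the three records form a join. The conditions on counts are immediate. The conditions on arcs hold because a walk for $\Delta_i$ stops no later than the walk for $\Delta$, and the walks for $\Delta_1$ and $\Delta_2$ from opposite ends of an arc cannot pass each other.

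*The encoding.* The cycles $Z(\Delta_1)$ and $Z(\Delta_2)$ share an edge, and their union contains $Z(\Delta)$ if that is defined. Let $S$ be a spanning tree of this union. It has $O(\sqrt n)$ vertices. Let $\pi:V(\Gamma)\to V(H)$ fix $V(H)$ and send each subdivision vertex to an end of its edge. We write down four items, each of $O(\sqrt n)$ bits.

1. *The plane tree $S$, with $\pi$ and the depths on it.* Along an edge of $S$, the depth changes by at most 1, and $\pi$ moves by distance at most 2 in the known bounded-degree graph $H$. This takes $O(\log n)$ bits for one vertex and $O(1)$ bits per edge.

2. *The subtree $P'$ of $P^*$ formed by $\varphi(S)$ and its ancestors, with the map $S\to P'$.* Walk around $S$, starting at a vertex of minimum depth $d_0$. For $d>d_0$, a *$d$-excursion* is a maximal interval of this tour with depth at least $d$. Each begins with a step from depth $d-1$ to depth $d$, so there are at most $2|S|$ excursions over all $d$.

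   Cut the sphere open along $S$. This gives a disc bounded by the tour. Group the $d$-excursions by connectivity in this disc through vertices of depth at least $d$. The partition is non-crossing, so two bits per excursion describe it. By $(\ast)$, this partition and $S$ determine which vertices of $S$ have the same depth-$d$ ancestor. For $d\le d_0$ they all do. This determines $P'$ and the map up to isomorphism.

3. *Frames, labels and counts.* The set $\varphi(S)$ is connected and $P^*$ has height $O(\sqrt n)$, so $P'$ has $O(\sqrt n)$ nodes. Mark which of them belong to each of the three frames. The label and counts of a band-$j$ segment are less than $2^j$. Charge their $O(j)$ bits to the $j$ edges of $P'$ directly above the segment.

4. *The sets $U$ and the nodes $q_a$.* A vertex $z\in S$ lies on at most three subdivided arcs, all incident with $\pi(z)$. With $O(1)$ bits, state for each record which of these arcs stopped at $z$, and which of their ends lies in the set. This gives all $q_a$ and the boundary of each set. Since $\vec G$ is connected, it determines the set, with one more bit if the boundary is empty.

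All four items can be decoded in polynomial time. ∎

## 6 Conclusion

Treedepth is NP-complete on cubic planar graphs and can be computed in time $2^{O(\sqrt n)}$ on all planar graphs. Under the Satisfiability Hypothesis, the exponent $1/2$ is optimal. Our reduction never needs the treedepth of a large wall, and Question 1 of [11], which asks to compute it, remains open. We add two questions.

**Question 1.** Is treedepth NP-complete on 3-connected cubic planar graphs?

Our anchors and caps are attached by bridges, so they would have to be replaced.

**Question 2.** Can the treedepth of a planar graph be computed in time $2^{o(\sqrt n)}$?

By Theorem 1, such an algorithm would solve 3-SAT with $m$ clauses in time $2^{o(m)}$. In view of [1, 15], this is no longer an obstacle.
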